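\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hy}{\operatorname{hy}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\hGa}{\widehat{\mathbb{G}}_a}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}

\numberwithin{equation}{section}

\title[Algebraization of formal supergroups]
{Algebraization of formal supergroups with finite abelianization in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic $p>2$, we prove that every finite-dimensional
formal supergroup whose even part has finite abelianization is a central quotient of the
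formal completion of an algebraic affine supergroup scheme. We determine which of these quotients are
algebraic, and show that some are not, already among smooth perfect formal groups.
As an application we obtain a finitely generated $\mathbb{F}_p[[t]]$-analytic pro-$p$ group which is
not linear over any pro-$p$ domain.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which formal groups come from algebraic groups? In characteristic zero a formal group amounts to
a Lie algebra, and by the theorems of Ado and Chevalley every perfect finite-dimensional Lie algebra
belongs to an affine algebraic group. Hochschild \cite{H} described the Lie algebras of the simply connected groups.

In positive characteristic the Lie algebra must be replaced by the hyperalgebra, or equivalently by the
formal group itself. Dieudonn\'e \cite{D} showed that a smooth perfect formal group becomes algebraic after division
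by its center. Takeuchi \cite{T2} proved that the simply connected affine group schemes correspond to those
hyperalgebras of finite type which (i) have finite-dimensional abelianization and (ii) are \emph{proper},
that is, have enough finite-dimensional modules. Masuoka \cite{M2} extended this to supergroup schemes by means
of Harish-Chandra pairs. Condition (ii) is a linearity assumption. Its counterpart in characteristic zero
always holds, by Ado's Theorem.

What happens without Condition (ii)? We answer this question over an algebraically closed field $\Bbbk$ of characteristic $p>2$.
Theorem \ref{thm:main} states that \emph{the formal supergroups whose even part satisfies (i) are precisely the quotients
$\wh{G}/K$, where $G$ is a simply connected affine supergroup scheme and $K$ is a smooth, purely even, central
subgroup of its formal completion $\wh{G}$}. Such a quotient is algebraic exactly when $K$ is the completion of a closed subgroup of $G$.
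By Proposition \ref{prop:example} this can fail, so that (ii) does not follow from (i).
As far as we know, both statements are new in the non-super situation too, and most of the work is done there.

The main step is a comparison of cohomology. Let $\Bbbk[F] \subset \Bbbk[[F]]$ be the endomorphism rings of the additive group $\Ga$
and of its completion $\hGa$. Theorem \ref{thm:cohomology} gives, for every smooth simply connected affine group $G$, an isomorphism
$$ \Bbbk[[F]] \otimes_{\Bbbk[F]} H^2(G, \Ga) \overset{\simeq}{\longrightarrow} H^2(\wh{G}, \hGa). $$
For semisimple $G$ both sides vanish; see Cline, Parshall and Scott \cite{CPS}. Here the unipotent radical is arbitrary,
and no Levi decomposition is assumed. The formula is false for unipotent groups, even for $\Ga$,
and so it cannot be proved for the radical separately.

The non-algebraic quotients bear on the linearity problem for analytic pro-$p$ groups, which goes back to Lubotzky and
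Shalev \cite{LS}. For coefficient rings of characteristic zero, affirmative answers were given by Camina and du Sautoy \cite{CdS}
and by Jaikin-Zapirain \cite{JZ}. Theorem \ref{thm:pro-p} gives an $\mathbb{F}_p[[t]]$-perfect group, in the sense of \cite{LS},
which is not linear over $\mathbb{F}_p[[t]]$, nor over any other pro-$p$ domain.

The paper is arranged as follows. Section \ref{sec:prelim} recalls the theorem of Takeuchi and Masuoka.
Section \ref{sec:split} disposes of those central extensions which split up to a finite kernel.
Section \ref{sec:cohomology} treats the remaining ones by the comparison above. The main theorem is proved in
Section \ref{sec:main}, and the examples are given in Section \ref{sec:example}.
The following symbols are used throughout.
\begin{alignat*}{2}
&\wh{G} & \qquad & \text{the formal completion of $G$ at the identity} \\
&\Gamma_{\ev},\ \Gamma_{\red} & \qquad & \text{the even part and the reduced part of $\Gamma$} \\
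&\Gamma_r,\ G_r & \qquad & \text{the $r$-th Frobenius kernels} \\
&R,\ \wh{R} & \qquad & \text{the rings $\Bbbk[F]$, $\Bbbk[[F]]$, in which $F\lambda = \lambda^p F$ for $\lambda \in \Bbbk$}
\end{alignat*}

\section{Preliminaries}\label{sec:prelim}

\subsection{}\label{subsec:formal}
The base field $\Bbbk$ is algebraically closed of characteristic $p>2$. Algebraic (super)group schemes are affine.

A \emph{hyper-superalgebra} is an irreducible super-cocommutative Hopf superalgebra. It is \emph{of finite type} if its
primitives form a finite-dimensional space. By a \emph{formal supergroup} $\Gamma$ we mean the formal spectrum of the dual $H^*$ of
such a finite-type $H$, and we write $H = \hy \Gamma$. Thus $H^*$ is a complete Noetherian local superalgebra. Subgroups, normal
subgroups and quotients of $\Gamma$ correspond to Hopf super-subalgebras, normal ones, and quotient Hopf superalgebras of $H$.
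The usual isomorphism theorems hold, and surjections are stable under base change; see \cite{T1}, \cite[Sect.~3]{M1}.
The largest purely even subgroup is denoted by $\Gamma_{\ev}$. A surjection induces a surjection of even parts \cite[Sect.~5.3]{M2}.

A purely even $\Gamma$ is called a \emph{formal group}. It is \emph{finite} if $\dim H < \infty$, and is \emph{smooth} if $H^*$ is
reduced, or equivalently is a power series ring. It is \emph{perfect} if it has no non-trivial commutative quotient.
We use the following standard facts; see \cite{D}, \cite{T1}. The reduced part $\Gamma_{\red}$ is a smooth subgroup, $\hy \Gamma$ is free of finite rank over
$\hy \Gamma_{\red}$, and $\Gamma = \Gamma_r \Gamma_{\red}$ for large $r$. Quotients and extensions of smooth formal groups are smooth.
A smooth commutative formal group killed by $p$ is isomorphic to some $\hGa^{\,n}$.

\subsection{}\label{subsec:TM}
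For an algebraic supergroup scheme $G$ we have $\hy \wh{G} = \hy G$. We say that $G$ is \emph{simply connected} if it is connected and has no non-trivial
covering by a connected supergroup scheme with finite \'etale kernel.

\begin{definition}
A formal supergroup $\Gamma$ is \emph{algebraic} if $\Gamma \simeq \wh{G}$ for some algebraic supergroup scheme $G$. It is \emph{proper} if every
non-zero element of $\hy \Gamma$ acts non-trivially on some finite-dimensional module.
\end{definition}

Algebraic formal supergroups are proper, and so are their subgroups. The next theorem is due to Takeuchi \cite{T2} in the
non-super situation, and to Masuoka \cite[Lemma 6.4, Theorem 6.6]{M2} in general.

\begin{theorem}[Takeuchi, Masuoka]\label{thm:TM}
(1) A formal supergroup $\Gamma$ is proper if and only if $\Gamma_{\ev}$ is proper.

(2) $G \mapsto \wh{G}$ is an equivalence from the simply connected supergroup schemes to the proper formal supergroups $\Gamma$
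such that $\Gamma_{\ev}$ has finite abelianization.

(3) A connected algebraic group scheme $G$ is simply connected if and only if every finite-dimensional $\hy G$-module arises from a rational $G$-module.
\end{theorem}

By Part 3, the quotient of a simply connected group scheme by a connected normal subgroup is simply connected.

Let $G$ be smooth and connected, and let $M$ be a smooth connected normal subgroup. For large $m$, the product of $m$ commutators
is a surjective morphism $(G \times M)^m \to [G,M]$. By Zariski's Subspace Theorem \cite[Sect.~10]{A} it induces an injection of the completed
local rings at the identities. Hence:
\begin{equation}\label{commutator}
\text{if $\wh{G} \to \Gamma$ sends $\wh{M}$ into the center, then it is trivial on $\wh{[G,M]}$.}
\end{equation}
In particular, $G$ is perfect if and only if $\wh{G}$ is. By Theorem \ref{thm:TM}(2), a smooth simply connected group is therefore perfect, and
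a smooth connected perfect group has the same completion as some smooth simply connected group.

Note also that a finite normal subgroup $N$ of $\wh{G}$ is a normal subgroup scheme of $G$. Indeed, $\hy N$ is stable under
the adjoint action of $\hy G$, and hence under that of the connected group $G$.

\subsection{}\label{subsec:isogeny}
Finite kernels do not affect algebraicity.

\begin{lemma}\label{lem:finite}
Let $G$ be a smooth connected group, and let $\Gamma \to \wh{G}$ be a surjection of formal groups with finite kernel.
Then $\Gamma_{\red}$ is algebraic and maps onto $\wh{G}$, and $\Gamma$ is proper.
\end{lemma}
\begin{proof}
Set $\Gamma' = \Gamma_{\red}$. It maps onto $\wh{G}$ for reasons of dimension, and the kernel is contained in some $\Gamma'_r$.
So $\Gamma'/\Gamma'_r$ is the quotient of $\wh{G}$ by a finite normal subgroup, and is algebraic.
But $\Gamma'/\Gamma'_r$ is obtained from $\Gamma'$ by base change along an automorphism of $\Bbbk$. Hence $\Gamma'$ is algebraic.

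Write a non-zero element of $\hy \Gamma$ as $x = \sum e_i y_i$, where the $e_i$ form a finite basis of the right $\hy \Gamma'$-module $\hy \Gamma$.
Some $y_i$ acts non-trivially on a finite-dimensional $\hy \Gamma'$-module $V$. Then $x$ acts non-trivially on the
finite-dimensional module $\hy \Gamma \otimes_{\hy \Gamma'} V$.
\end{proof}

The following is essentially Dieudonn\'e's result recalled in the Introduction.

\begin{lemma}\label{lem:jets}
Let $\Gamma$ be a smooth perfect formal group with center $Z$. Then $Z$ is the kernel of a finite-dimensional representation,
and $\Gamma/Z_{\red}$ is algebraic.
\end{lemma}
\begin{proof}
Let $(A, \mathfrak{m})$ be the local ring of $\Gamma$. The kernels of the conjugation actions on $A/\mathfrak{m}^n$, $n>0$, form a descending
chain with intersection $Z$. The chain is stationary since $A$ is Noetherian. Thus $\Gamma/Z$ embeds into the completion of a general linear group,
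and is proper. Now apply Theorem \ref{thm:TM}(2) to $\Gamma/Z$, and Lemma \ref{lem:finite} to $\Gamma/Z_{\red} \to \Gamma/Z$.
\end{proof}

\section{Central extensions which split up to a finite kernel}\label{sec:split}

In this section $G$ is a smooth connected perfect group, and
$$ 1 \to D \to \Gamma \to \wh{G} \to 1 $$
is a central extension of formal groups with $D$ smooth.

\begin{prop}\label{prop:semisimple}
Suppose that $G$ is semisimple. Then $\Gamma$ has a subgroup $N$ such that $\Gamma = ND$ and $N \cap D$ is finite.
If $D = \hGa$, then the extension splits.
\end{prop}
\begin{proof}
Assume first that the root datum of $G$ is simply connected. By Theorem \ref{thm:TM}(3), the sequence of Lie algebras
$$ 0 \to \mathfrak{d} \to \operatorname{Lie} \Gamma \to \mathfrak{g} \to 0 $$
is a sequence of rational $G$-modules, in which $\mathfrak{d}$ is trivial. The module $\mathfrak{g}$ is the direct sum of the Weyl modules whose highest
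weights are the highest roots of the simple factors. Therefore
$\operatorname{Hom}_G(\mathfrak{g}, \Bbbk) = \operatorname{Ext}^1_G(\mathfrak{g}, \Bbbk) = 0$; see \cite[II.4.13]{J}.
So $\mathfrak{d}$ has a $G$-stable complement $\mathfrak{g}'$, which is necessarily an ideal.

For $x \in \mathfrak{g}'$, take the $\mathfrak{d}$-component of $x^{[p]}$. By Jacobson's formula this is a $p$-semilinear function of $x$.
It is $G$-invariant, and hence is zero. Thus $\mathfrak{g}'$ is a $\Gamma$-stable restricted ideal. It generates the hyperalgebra of a normal subgroup
$N(1)$ of $\Gamma$, which maps isomorphically onto $G_1$.

Now $\Gamma/N(1)$ is a central extension of the completion of $G/G_1$ by $D$, and $G/G_1$ has the same root datum as $G$.
By iteration we obtain normal subgroups $N(1) \subset N(2) \subset \cdots$ with $N(r) \overset{\simeq}{\longrightarrow} G_r$.
The union of their hyperalgebras maps isomorphically onto $\hy G$, so the extension splits.

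In general, let $G' \to G$ be the central isogeny from the group with simply connected root datum. By the first case, $\wh{G'} \to \wh{G}$ lifts to
$\wh{G'} \to \Gamma$. Let $N$ be the image. Then $\Gamma = ND$, and $N \cap D$ is a quotient of the kernel of $\wh{G'} \to \wh{G}$. So $N \cap D$ is finite and
of multiplicative type. It is trivial if $D = \hGa$.
\end{proof}

\begin{prop}\label{prop:divisible}
Suppose $pD = D$. Then, for arbitrary $G$ as above, $\Gamma$ has a subgroup $N$ such that $\Gamma = ND$ and $N \cap D$ is finite.
\end{prop}
\begin{proof}
The kernel $D[p]$ of $p$ on $D$ is finite. We use induction on $\dim G$. If the unipotent radical of $G$ is trivial, then $G$ is semisimple and
Proposition \ref{prop:semisimple} applies. Otherwise $G$ has a normal subgroup $W \simeq \Ga^n$ with $n>0$. Let $E \subset \Gamma$ be the inverse image of $\wh{W}$.

The commutator in $E$ gives a bimultiplicative map $\wh{W} \times \wh{W} \to D$. It is killed by $p$, so it takes values in $D[p]$.
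Since $\wh{W} \times \wh{W}$ is reduced, the map is trivial. Thus $E$ is commutative. We have $pE = D = pD$, whence $E = D \cdot E[p]$.
The subgroup $E[p]$ is normal in $\Gamma$, and $\Gamma/E[p]$ is a central extension of the completion of $G/W$ by $D/D[p] \simeq D$.
The induction hypothesis gives a subgroup of $\Gamma/E[p]$, and its inverse image is the desired $N$.
\end{proof}

\section{Algebraic and formal cohomology}\label{sec:cohomology}

\subsection{}\label{subsec:coh1}
Let $G$ be a smooth connected group. We write $H^n(G,V)$ for rational cohomology, and set
$H^n(\wh{G}, V) = \operatorname{Ext}^n_{\hy G}(\Bbbk, V)$. The coefficient $V = \Bbbk$ is omitted. Thus $H^*(G)$ is computed by the normalized cochains in
the algebras $\mathcal{O}(G^n)$, and $H^*(\wh{G})$ by those in their completions at the identity.

Let $F$ act on cochains as the $p$-th power. For $n>0$ this makes $H^n(G)$ a left module over $R = \operatorname{End} \Ga$, and $H^n(\wh{G})$ a left module over
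$\wh{R} = \operatorname{End} \hGa$. We obtain
$$ \gamma^n_G : \wh{R} \otimes_R H^n(G) \to H^n(\wh{G}). $$
A surjection of formal groups with smooth kernel has a section as a map of formal schemes. So $H^2(\wh{G})$ classifies
the central extensions of $\wh{G}$ by $\hGa$, and $\wh{R}$ acts on it by push-out.

\begin{theorem}\label{thm:cohomology}
If $G$ is smooth and simply connected, then $\gamma^2_G$ is bijective and $\gamma^3_G$ is injective.
\end{theorem}

The assertion on $\gamma_G^3$ is needed for the induction. We prepare two lemmas.

\begin{lemma}\label{lem:low}
Let $G$ be smooth and simply connected, and let $V$ be a finite-dimensional rational $G$-module.
Then $H^a(G,V) \to H^a(\wh{G},V)$ is bijective for $a \le 1$ and injective for $a = 2$. Moreover, $H^1(G) = H^1(\wh{G}) = 0$.
\end{lemma}
\begin{proof}
The cases $a \le 1$ follow from connectedness and Theorem \ref{thm:TM}(3). A class $x \in H^2(G,V)$ dies in some finite-dimensional rational module $V' \supset V$,
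and so is the coboundary of some $y \in H^1(G, V'/V)$. If $x$ vanishes over $\wh{G}$, then $y$ comes from
$H^1(\wh{G}, V') = H^1(G, V')$, whence $x = 0$. The last assertion holds since $G$ is perfect.
\end{proof}

The rings $R$ and $\wh{R}$ are left and right principal ideal domains, and $\wh{R}$ is flat over $R$. We call an $R$-module \emph{graded} if it is of the form
$M = \bigoplus_{d \ge 1} M_d$ with $FM_d \subset M_{pd}$.

\begin{lemma}\label{lem:graded}
For a graded $R$-module $M$, the natural map $\wh{R} \otimes_R M \to \prod_d M_d$ is injective. It is bijective if $M$ is finitely generated.
\end{lemma}
\begin{proof}
If $M$ is finitely generated, both sides are the $F$-adic completion of $M$. In general, every element of $\wh{R} \otimes_R M$ comes from
a finitely generated graded submodule.
\end{proof}

\subsection{}\label{subsec:coh2}
We prove Theorem \ref{thm:cohomology} by induction on $\dim G$. If $G$ is semisimple, then $H^n(G) = 0$ for $n > 0$ by \cite[II.4.13]{J}, and
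$H^2(\wh{G}) = 0$ by Proposition \ref{prop:semisimple}.

Suppose that $G$ is not semisimple. Being perfect, it has a non-trivial unipotent radical. By a theorem of McNinch \cite{Mc}, the radical is filtered by
normal subgroups of $G$ whose successive quotients are vector groups with linear $G$-action. Hence $G$ has a normal vector subgroup $W$ on which it acts linearly and
irreducibly. Set $Q = G/W$. It is smooth and simply connected, so the theorem holds for $Q$.

We compare the two Lyndon-Hochschild-Serre spectral sequences
\begin{align*}
E_2^{a,b} &= H^a(Q, H^b(W)) \Longrightarrow H^{a+b}(G), \\
\wh{E}_2^{a,b} &= H^a(\wh{Q}, H^b(\wh{W})) \Longrightarrow H^{a+b}(\wh{G}).
\end{align*}
The first arises from the double complex $\mathcal{O}(Q^a \times (W \backslash G^{b+1}))$, and the second from its completion at the base points.
The differentials are alternating sums of pull-backs along morphisms which preserve base points. So we may discard the constant functions, which only
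removes the term $\Bbbk$ at $(0,0)$. What remains is a spectral sequence of $R$-modules, respectively of $\wh{R}$-modules.
By flatness we have a morphism of spectral sequences
$$ \gamma_r^{a,b} : \wh{R} \otimes_R E_r^{a,b} \to \wh{E}_r^{a,b}. $$
The completed complex is a linear dual, so its pages are linearly compact and its differentials are continuous.

Consider the following condition on a page.
\begin{equation}\label{condition}
\text{$\gamma_r^{a,b}$ is bijective for $a+b \le 2$, and is injective for $a+b = 3$.}
\end{equation}
A diagram chase shows that \eqref{condition} passes from each page to the next, and from the limit page to the abutments.
It therefore suffices to prove \eqref{condition} for $r = 2$ or for $r = 3$.

For $b>0$, polynomial degree makes $H^b(W)$ a graded $R$-module. Its components $H^b(W)_d$ are finite-dimensional $Q$-modules, and
$H^b(\wh{W}) = \prod_d H^b(W)_d$. Hence
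$$ E_2^{a,b} = \bigoplus_d H^a(Q, H^b(W)_d), \qquad \wh{E}_2^{a,b} = \prod_d H^a(\wh{Q}, H^b(W)_d). $$
Lemmas \ref{lem:low} and \ref{lem:graded}, together with the induction hypothesis, give:
\begin{itemize}
\item[(a)] $\gamma_2^{a,b}$ is injective whenever $a + b \le 3$;
\item[(b)] $\gamma_2^{1,0}$ and $\gamma_2^{2,0}$ are bijective;
\item[(c)] for $a \le 1$ and $b > 0$, $\gamma_2^{a,b}$ is bijective if $E_2^{a,b}$ is finitely generated over $R$.
\end{itemize}

Let $V_j \subset \mathcal{O}(W)$ be the space of $p^j$-th powers of linear forms. We have $H^1(W) = \bigoplus_{j \ge 0} V_j$.
Since $p$ is odd, we also have
\begin{equation}\label{H2W}
H^2(W) \simeq \wedge^2 H^1(W) \oplus \bigoplus_{j \ge 1} V_j,
\end{equation}
where $F$ maps each $V_j$ bijectively onto $V_{j+1}$; see \cite[Sect.~4]{CPSK}, \cite[I.4.27]{J}. There are two cases.

\subsection{}\label{subsec:coh3}
Suppose that $Q$ acts non-trivially on $W$. The $V_j$ are then non-trivial simple modules over the semisimple quotient of $Q$.
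The weights of $V_j$ are $p^j$ times those of $V_0$, and are not all zero. Thus $V_i$ is isomorphic neither to $V_j$ nor to $V_j^*$ when $i \ne j$.
It follows that
$$ E_2^{0,1} = 0, \qquad E_2^{0,2} = \bigoplus_{j \ge 0} (\wedge^2 V_j)^Q . $$
The latter is generated over $R$ by its term $j=0$.

Next consider $E_2^{1,1} = \bigoplus_j H^1(Q, V_j)$. We argue as in the theory of generic cohomology \cite{CPSK}. Given $j$, we have $V_j^{Q_s} = 0$ for large $s$.
Then $H^1(Q,V_j)$ embeds into $H^1(Q_s, V_j)$, and so is finite-dimensional. The image of $F : H^1(Q,V_j) \to H^1(Q,V_{j+1})$ is the image of
inflation from $Q/Q_1$. Its cokernel therefore embeds into
$$ H^1(Q_1, V_{j+1})^Q = \operatorname{Hom}_Q(V_{j+1}^*, H^1(Q_1, \Bbbk)). $$
This is zero for large $j$, since $H^1(Q_1,\Bbbk)$ is finite-dimensional and the simple modules $V_{j+1}^*$ are pairwise non-isomorphic.
Hence $E_2^{1,1}$ is finitely generated. By (a)--(c), Condition \eqref{condition} holds for $r=2$.

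\subsection{}\label{subsec:coh4}
Suppose that $Q$ acts trivially, so that $W = \Ga$. Let $x_0$ be the coordinate, and set $x_j = F^j x_0$. Then $E_2^{0,1} = Rx_0$, and $E_2^{1,1} = 0$ by Lemma \ref{lem:low}.
By (a)--(c), the only failure of \eqref{condition} for $r = 2$ is that $\gamma_2^{0,2}$ is not surjective. We claim:
\begin{equation}\label{claim}
\text{if $\alpha \in \wh{E}_2^{0,2}$ and $d_2 \alpha \in \operatorname{Im} \gamma_2^{2,1}$, then $\alpha \in \operatorname{Im} \gamma_2^{0,2}$.}
\end{equation}
Together with (a), the claim shows that $\gamma_3^{0,2}$ is bijective and $\gamma_3^{2,1}$ is injective. At the other positions the usual diagram chase
applies. So \eqref{claim} implies \eqref{condition} for $r = 3$.

The second summand in \eqref{H2W} is a cyclic $R$-module, so its completion lies in $\operatorname{Im} \gamma_2^{0,2}$. To prove \eqref{claim} we may therefore suppose
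that $\alpha$ is an infinite sum
$$ \alpha = \sum_{i<j} a_{ij}\, x_i x_j, \qquad a_{ij} \in \Bbbk. $$
Set $a_{ji} = -a_{ij}$, $a_{ii} = 0$, and $c = d_2 x_0 \in H^2(\wh{Q})$. Since $d_2$ is a continuous derivation,
$$ d_2 \alpha = \sum_j (\varphi_j c) \otimes x_j, \qquad \text{where } \varphi_j = \sum_i a_{ij} F^i \in \wh{R}. $$
By assumption this is an $\wh{R}$-linear combination of finitely many elements $e_l \otimes x_{n_l}$ with $e_l \in H^2(\wh{Q})$. Let $n$ be an upper bound for the $n_l$, and let $L$ be the
$\wh{R}$-module generated by $c$ and the $e_l$. Comparing the coefficients of $x_j$ we find
$$ \varphi_j c \in F^{j-n} L \qquad (j \ge n). $$

Since $H^1(\wh{G}) = 0$, the map $d_2 : \wh{R} x_0 \to H^2(\wh{Q})$ is injective. So $c$ is not a torsion element. The quotient of $L$ by its torsion is free, and
therefore some $\wh{R}$-linear map $L \to \wh{R}$ sends $c$ to a non-zero element, say of order $s$ in $F$. Applying this map we obtain
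$a_{ij} = 0$ whenever $i < j - n - s$. Hence
$$ \alpha = \sum_{l=1}^{n+s} \Big( \sum_{i \ge 0} a_{i,i+l} F^i \Big) (x_0 x_l), $$
which lies in $\operatorname{Im} \gamma_2^{0,2}$. This proves \eqref{claim}, and completes the proof of Theorem \ref{thm:cohomology}. \quad $\square$

\section{The algebraization theorem}\label{sec:main}

\subsection{}
We first treat smooth formal groups. The following observation will be used twice: if $\Gamma$ is perfect, $D$ is central and $\Gamma = ND$ for a subgroup $N$,
then $N = \Gamma$. Indeed, $N$ is then normal with commutative quotient.

\begin{prop}\label{prop:smooth}
Let $\Gamma$ be a smooth perfect formal group. There are a smooth connected perfect group $G$ and a surjection $\wh{G} \to \Gamma$
whose kernel is smooth, central, and killed by a power of $p$.
\end{prop}
\begin{proof}
Say that a perfect formal group is \emph{covered} if it is a quotient of $\wh{G}$ for some smooth connected $G$. Replacing $G$ by the last term of
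its derived series, we may then suppose that $G$ is perfect. By Section \ref{subsec:TM} we may further suppose that it is simply connected. Neither step increases $\dim G$.

Let $Z$ be the reduced part of the center of $\Gamma$. The smooth subgroups $p^iZ$ decrease to a subgroup $D$ with $pD = D$, and
each $p^iZ/p^{i+1}Z$ is a power of $\hGa$. So there is a chain
$$ Z = Z(0) \supset Z(1) \supset \dots \supset Z(m) = D, \qquad Z(i)/Z(i+1) \simeq \hGa . $$
By Lemma \ref{lem:jets}, $\Gamma/Z(0)$ is covered.

Suppose given a surjection $\wh{G} \to \Gamma/Z(i)$, where $i<m$ and $G$ is smooth and simply connected. The pull-back of $\Gamma/Z(i+1)$ is a central extension $\Gamma'$
of $\wh{G}$ by $\hGa$. By Theorem \ref{thm:cohomology} it is defined by a cocycle $\sum_{l=1}^n \varphi_l \circ c_l$, where $\varphi_l \in \wh{R}$ and the
$c_l : G \times G \to \Ga$ are algebraic cocycles. Let $G'$ be the central extension of $G$ by $\Ga^n$ defined by $(c_1, \dots, c_n)$. Then
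$$ (g, z_1, \dots, z_n) \mapsto \Big( g, \sum_l \varphi_l(z_l) \Big) $$
is a homomorphism $\wh{G'} \to \Gamma'$ over $\wh{G}$. Its composite with $\Gamma' \to \Gamma/Z(i+1)$ is surjective by the observation above.
By induction, $\Gamma/D$ is covered.

Take a surjection $\wh{G} \to \Gamma/D$ with $G$ perfect, and pull $\Gamma$ back along it. By Proposition \ref{prop:divisible}, the pull-back has a subgroup $N$ which maps onto $\wh{G}$
with finite kernel. By Lemma \ref{lem:finite}, $N_{\red}$ is algebraic and maps onto $\wh{G}$. By the observation it maps onto $\Gamma$. Thus $\Gamma$ is covered.

It remains to adjust the kernel. Choose a surjection $\wh{G} \to \Gamma$ with $G$ smooth, simply connected and of minimal dimension. Let $K$ be the kernel.
The representation in Lemma \ref{lem:jets} gives a rational representation of $G$, by Theorem \ref{thm:TM}(3). Let $M$ be the reduced identity component of its kernel.
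Then $K_{\red} \subset \wh{M}$, and $\wh{M}$ maps into the center of $\Gamma$. By \eqref{commutator} the surjection factors through the completion of $G/[G,M]$,
so minimality forces $[G,M] = 1$. Thus $M$ is central, and it is unipotent because $G$ is perfect.

Finally, write $K = K_s K_{\red}$. The finite group $K_s = K \cap G_s$ is normal in $\wh{G}$, and so in $G$. After replacing $G$ by $G/K_s$,
the kernel is a quotient of $K_{\red}$, and has the required properties.
\end{proof}

\subsection{}
We can now remove the properness assumption from Theorem \ref{thm:TM}.

\begin{theorem}\label{thm:main}
(1) For a formal supergroup $\Gamma$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma_{\ev}$ has finite abelianization;
\item[(ii)] $\Gamma \simeq \wh{G}/K$, where $G$ is a simply connected affine supergroup scheme, and $K$ is a smooth, purely even, central subgroup of $\wh{G}$ which
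is killed by a power of $p$.
\end{itemize}

(2) For $\Gamma = \wh{G}/K$ as in (ii), the following are equivalent: $\Gamma$ is algebraic; $\Gamma$ is proper; $K = \wh{M}$ for some closed subgroup scheme $M$ of $G$.
\end{theorem}
\begin{proof}
(1) If (ii) holds, then $\Gamma_{\ev}$ is a quotient of $(\wh{G})_{\ev}$, and (i) follows from Theorem \ref{thm:TM}(2).

Assume (i), and let $A = A_0 \oplus A_1$ be the local superalgebra of $\Gamma$. The elements $a^{p^r}$ with $a \in A_0$ form a purely even, complete Hopf subalgebra over which $A$ is finite.
For large $r$ this subalgebra is reduced. So there is a surjection $\Gamma \to \ov{\Gamma}$ with finite kernel onto a smooth formal group.
As $\ov{\Gamma}$ is a quotient of $\Gamma_{\ev}$, its abelianization is both finite and smooth. Thus $\ov{\Gamma}$ is perfect.

Let $\wh{B} \to \ov{\Gamma}$ be a surjection given by Proposition \ref{prop:smooth}, with kernel $K$. Form the fiber product
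$$ \Gamma' = \Gamma \times_{\ov{\Gamma}} \wh{B}. $$
The projection $\Gamma' \to \Gamma$ is surjective, and its kernel $1 \times K$ is central. The projection $\Gamma' \to \wh{B}$ is surjective with finite kernel,
and the same is true of $\Gamma'_{\ev} \to \wh{B}$. Hence $\Gamma'_{\ev}$ is proper by Lemma \ref{lem:finite}. It has finite abelianization since $\wh{B}$ is perfect.
By Theorem \ref{thm:TM}(1), (2) we have $\Gamma' \simeq \wh{G}$ with $G$ simply connected.

(2) An algebraic $\Gamma$ is proper. If $\Gamma$ is proper, then by Theorem \ref{thm:TM}(2) it is algebraic, and $\wh{G} \to \Gamma$ is the completion of
a homomorphism of supergroup schemes. The kernel $M$ of that homomorphism satisfies $\wh{M} = K$. Conversely, suppose $K = \wh{M}$. We may take $M$ connected. It is then central, since
the commutator map on the connected $G \times M$ is determined by its completion. Thus $\Gamma$ embeds into the completion of $G/M$, and is proper.
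\end{proof}

\section{Non-algebraic formal groups and non-linear pro-$p$ groups}\label{sec:example}

\subsection{}
The example below is modeled on Birkhoff's non-linear Lie group \cite{B}, which is a central quotient of a Heisenberg group.
Let $V$ be the natural $SL_2$-module, with its invariant alternating form $\langle \ , \ \rangle$.
Let $U$ be the Heisenberg group $V \times \Ga$ with product $(v,z)(v',z') = (v+v',\ z+z'+\langle v,v' \rangle)$. The group
$$ G = SL_2 \ltimes (U \times U) $$
is smooth, connected and perfect, and its center contains $\Ga \times \Ga$. For $\varphi \in \wh{R}$ we define
$$ K_{\varphi} = \{ (-\varphi(z), z) \} \subset \hGa \times \hGa, \qquad \Gamma_{\varphi} = \wh{G}/K_{\varphi}. $$
This is a smooth perfect formal group of dimension $8$. It is the semi-direct product of $\wh{SL}_2$ with the formal group $\wh{V} \times \wh{V} \times \hGa$ whose product is
\begin{equation}\label{law}
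(v,w,z)(v',w',z') = \big( v+v',\ w+w',\ z+z'+\langle v,v' \rangle + \varphi(\langle w,w' \rangle) \big).
\end{equation}

\begin{prop}\label{prop:example}
$\Gamma_{\varphi}$ is proper if and only if $a \varphi \in R$ for some non-zero $a \in R$. In particular, $\Gamma_\varphi$ is neither proper nor algebraic for
\begin{equation}\label{lacunary}
\varphi = \sum_{m \ge 1} F^{m!}.
\end{equation}
\end{prop}
\begin{proof}
By Theorem \ref{thm:TM}, $G$ has a simply connected \'etale covering. Apply Theorem \ref{thm:main}(2) to this covering. We see that $\Gamma_{\varphi}$ is proper if and only if $K_{\varphi}$ lies in a
one-dimensional closed subgroup of $\Ga \times \Ga$. This means that a non-zero additive polynomial $a(z_1) + b(z_2)$, with $a,b \in R$, vanishes on $K_{\varphi}$; that is, $a\varphi = b$.
For \eqref{lacunary} and $a \ne 0$, the product $a \varphi$ has infinitely many non-zero coefficients, because the gaps eventually exceed the degree of $a$.
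\end{proof}

\subsection{}
Let $\varphi$ be given by \eqref{lacunary}. The group law of $\Gamma_{\varphi}$ then has coefficients in $\mathbb{F}_p$. Set $\mathfrak{m} = t\,\mathbb{F}_p[[t]]$, and let
$$ P = \Gamma_{\varphi}(\mathfrak{m}) $$
be the group of points with coordinates in $\mathfrak{m}$. It is a standard $\mathbb{F}_p[[t]]$-analytic pro-$p$ group.

The Lie algebra $\mathfrak{l}$ of $\Gamma_{\varphi}$ over $\mathbb{F}_p$ is perfect, since $p$ is odd. Thus $P$ is $\mathbb{F}_p[[t]]$-perfect in the sense of \cite{LS}.
The graded Lie algebra of the congruence filtration of $P$ is $\mathfrak{l} \otimes t\,\mathbb{F}_p[t]$. It is generated in degree one, so $P$ is topologically finitely generated.

A \emph{pro-$p$ domain} is a complete Noetherian local domain whose residue field is finite of characteristic $p$.

\begin{theorem}\label{thm:pro-p}
The group $P$ has no faithful continuous finite-dimensional representation over any field with an absolute value. It does not embed, even as an abstract group, into
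$GL_n(S)$ for any $n$ and any pro-$p$ domain $S$.
\end{theorem}
\begin{proof}
By Serre's Theorem \cite[Theorem 1.17]{DDMS}, every subgroup of finite index in $P$ is open. So every homomorphism from $P$ to the profinite group $GL_n(S)$ is continuous.
Unless it is a finite field, $S$ is dominated by a discrete valuation ring of its fraction field, and so embeds continuously into a valued field. It therefore suffices to prove the first assertion.

Suppose that $\rho : P \to GL_n(L)$ is faithful and continuous. We may take $L$ complete and algebraically closed. The central subgroup $C = \{(0,0,z)\} \simeq \mathfrak{m}$
is infinite, abelian and of exponent $p$. Hence $\operatorname{char} L = p$, and the absolute value is non-archimedean.

We will use an elementary fact, which follows by inverting a Vandermonde matrix:
\begin{itemize}
\item[($*$)] if $\sum_i a_i \alpha_i^{\,j} \to 0$ as $j \to \infty$, where the sum is finite, the $\alpha_i \in L$ are distinct and the $a_i \in L$ are non-zero, then $|\alpha_i| < 1$ for all $i$.
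\end{itemize}

The Zariski closure of $\rho(C)$ is commutative of exponent $p$, and so embeds into a power of $\Ga$; see \cite[Theorem 3.4.7]{S}.
We thus obtain finitely many continuous additive maps $h : \mathfrak{m} \to L$, jointly injective, each of the form $h(z) = f(\rho(0,0,z))$ with $f$ a regular function on $GL_n$.

Choose a basis $e, e'$ of $V$ over $\mathbb{F}_p$ with $\langle e,e' \rangle = 1/2$. By \eqref{law}, for $x,y \in \mathfrak{m}$ we have
$$ [(xe,0,0), (ye',0,0)] = (0,0,xy), \qquad [(0,xe,0), (0,ye',0)] = (0,0,\varphi(xy)). $$
Since $f([g,g'])$ is a regular function on $GL_n \times GL_n$, both $h(xy)$ and $h(\varphi(xy))$ are finite sums of products of a function of $x$ and a function of $y$.
Take $x$ and $y$ to be powers of $t$. We see that the sequences
$$ r_j = h(t^j), \qquad s_j = h(\varphi(t^j)) \qquad (j \ge 2) $$
have Hankel matrices of finite rank, and hence satisfy linear recurrences.

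In characteristic $p$, the $q$-th power of a matrix is diagonalizable when $q$ is a sufficiently large power of $p$. Fix such a $q$ for the companion matrices of
all these recurrences, and choose $h$ with $h(t^{2q}) \ne 0$. Then
$$ r_{qj} = \sum_{i=1}^{l} a_i \alpha_i^{\,j} \qquad (j \ge 2), $$
where $l \ge 1$, the $a_i$ are non-zero, and the $\alpha_i$ are distinct and non-zero. By continuity $r_{qj} \to 0$, so $|\alpha_i| < 1$ by ($*$).
Again by continuity,
$$ s_{qj} = \sum_{m \ge 1} \sum_{i=1}^{l} a_i \big( \alpha_i^{\,p^{m!}} \big)^j = \sum_{\beta} b_{\beta}\, \beta^{\,j} \qquad (j \ge 2), $$
where in the last sum we have collected equal bases $\beta$. The $b_{\beta}$ are bounded, and only finitely many $\beta$ exceed a given positive number in absolute value.

An equality $\alpha_i^{\,p^{m'!}} = \alpha_1^{\,p^{m!}}$ forces $p^{m! - m'!} = \log|\alpha_i| / \log|\alpha_1|$. For large $m$ this gives $m' = m$, and then $i = 1$.
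So $b_{\beta} = a_1 \ne 0$ for infinitely many $\beta$.

On the other hand, the sequence $(s_{qj})$ satisfies a linear recurrence, say with characteristic polynomial $\chi \ne 0$. Hence
$$ \sum_{\beta} b_{\beta}\, \chi(\beta)\, \beta^{\,j} = 0 \qquad (j \ge 2). $$
Since $\chi$ has only finitely many roots, some coefficient $b_{\beta}\chi(\beta)$ is non-zero. Choose $\beta_0$ of largest absolute value with this property, and divide the identity by $\beta_0^{\,j}$.
The terms with $|\beta| < |\beta_0|$ tend to zero uniformly as $j \to \infty$. Therefore so does the finite sum of the terms with $|\beta| = |\beta_0|$. This contradicts ($*$).
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:pro-p} depends on continuity. We have not decided whether $P$ has a faithful discontinuous representation over some large field,
so the linearity problem is not settled here in that weaker sense of linearity. Also, Theorem \ref{thm:main} asserts no uniqueness of the pair $(G,K)$,
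and we have not treated characteristic $2$ or base fields which are not algebraically closed.
\end{rem}

\end{document}
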